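\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Cusp}{Cusp}
\newcommand{\bdry}{\partial_\infty}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}

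\title[Optimal embeddings into truncated hyperbolic spaces]{Optimal embeddings of relatively hyperbolic groups into truncated real hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relatively hyperbolic group, non-uniform lattice, quasi-isometric embedding, Assouad embedding, compression}
\subjclass[2020]{20F65, 20F67, 20F69, 30L05}

\begin{document}

\begin{abstract}
We show that a finitely generated group is hyperbolic relative to virtually abelian subgroups if and only if it quasi-isometrically embeds into a truncated real hyperbolic space. This answers a question of Mackay and Sisto. The target can be prescribed: every non-uniform real hyperbolic lattice of large enough dimension will do.

More generally, for every finitely generated group we determine all the subexponential distortions with which it embeds into such spaces. When the peripheral groups are virtually nilpotent but not all virtually abelian, a lower bound $\omega$ on distances can be achieved exactly when $\int_1^\infty(\omega(t)/t)^2\,dt/t$ is finite.
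\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Real hyperbolic spaces are universal for hyperbolic groups: by a theorem of Bonk and Schramm~\cite{BS}, a finitely generated group is Gromov hyperbolic if and only if it quasi-isometrically embeds into some $\HH^m$. Equivalently, it embeds into all uniform lattices in $\Isom(\HH^m)$ once $m$ is large. Our aim is to find the corresponding statement for non-uniform lattices.

Such a lattice is quasi-isometric to a \emph{truncated real hyperbolic space}, that is, to the length space left when a family of disjoint open horoballs is deleted from $\HH^m$. Mackay and Sisto~\cite[Theorem 1.5]{MS} proved that a finitely generated group has a subexponentially distorted embedding into some truncated space exactly when it is hyperbolic relative to virtually nilpotent subgroups, and that the distortion can then be made polynomial. They asked whether quasi-isometric embeddings characterise the case of virtually abelian peripheral groups \cite[Question 1.6]{MS}. The simplest case of our main theorem says that they do. (We allow the collection of peripheral subgroups of $G$ to be empty, or to be $\{G\}$.)

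\begin{corollary}\label{cor:abelian}
For a finitely generated group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ quasi-isometrically embeds into some truncated real hyperbolic space;
\item for all large $m$, $G$ quasi-isometrically embeds into every non-uniform lattice in $\Isom(\HH^m)$;
\item $G$ is hyperbolic relative to virtually abelian subgroups.
\end{enumerate}
\end{corollary}

In particular, the finitely generated groups which quasi-isometrically embed into one of the groups $\mathrm{SO}(m,1;\Z)$ are precisely those in (3).

For other nilpotent peripheral groups some distortion is unavoidable, and we determine exactly how much. A \emph{gauge} is an unbounded non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(t)\leq t$. An \emph{$\omega$-embedding} is a coarsely Lipschitz map which, up to constants, sends points at distance $t$ to points at distance at least $\omega(t)$; see Definition~\ref{def:omega}. Subexponential distortion means that $\omega(t)/\log t\to\infty$.

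\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group. There exists $m_0$, depending only on $G$, so that for every gauge $\omega$ with $\omega(t)/\log t\to\infty$ the following are equivalent:
\begin{enumerate}
\item $G$ has an $\omega$-embedding into some truncated real hyperbolic space;
\item for all $m\geq m_0$, $G$ has an $\omega$-embedding into every non-uniform lattice in $\Isom(\HH^m)$;
\item either $G$ is hyperbolic relative to virtually abelian subgroups, or $G$ is hyperbolic relative to virtually nilpotent subgroups and
\begin{equation}\label{eq:square}
\int_1^\infty\Big(\frac{\omega(t)}{t}\Big)^2\,\frac{dt}{t}<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Corollary~\ref{cor:abelian} is the case $\omega(t)=t$. For comparison, \cite[Theorem 1.5]{MS} gives $\omega(t)=t^\alpha$ for some $\alpha>0$, in a truncated space built to fit $G$.

\begin{example}
A non-uniform lattice in $\Isom(\mathbb{C}\HH^2)$ embeds into a truncated real hyperbolic space with lower bound $t/(\log t)^\beta$ if and only if $\beta>1/2$.
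\end{example}

Prescribing the target is of interest even when $G$ is a real hyperbolic lattice. Schwartz~\cite{Schwartz} showed that for $n\geq 3$ quasi-isometric non-uniform lattices in $\Isom(\HH^n)$ are commensurable. Nothing of this rigidity survives for embeddings of large codimension.

\begin{corollary}\label{cor:lattices}
For each $n\geq 2$ there exists $m_0$ so that, for all $m\geq m_0$, every non-uniform lattice in $\Isom(\HH^n)$ quasi-isometrically embeds into every non-uniform lattice in $\Isom(\HH^m)$.
\end{corollary}

We do not determine the least possible $m_0$ in these statements.

As in \cite{BS,MS}, we embed the boundary first and then extend the map inside. For the extension we use the correspondence of \cite{MS} (Theorem~\ref{thm:MS}). The boundary map has to be built differently, because Assouad's theorem~\cite{Assouad} snowflakes the boundary at all locations and scales, and hence snowflakes the peripheral groups. We snowflake only at the locations and scales which lie outside the horoballs. This is made possible by bump functions which, like the Cantor function, are constant on the shadows of all smaller horoballs. The same functions allow us to perturb the embedding at infinitely many scales at a bounded total cost. In this way we move the parabolic points of $G$ onto cusps of the given lattice, and keep the boundary away from all its other cusps.

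For Theorem~\ref{thm:main} we also need optimal embeddings of nilpotent groups into finite dimensional Euclidean spaces (Theorem~\ref{thm:nilpotent}). These need not be snowflake maps, so the correspondence does not apply to them directly. Instead we use them to glue Euclidean spaces onto the peripheral cosets, and we embed the enlarged space quasi-isometrically.

\begin{remark}\label{rmk:related}
Dahmani and Yaman~\cite{DY} showed that virtually nilpotent peripheral groups correspond to cusped spaces of bounded geometry. Boundary maps of relatively hyperbolic groups are also studied in \cite{HH,PS}. For other targets, Nairne~\cite{Nairne} quasi-isometrically embeds the groups of Corollary~\ref{cor:abelian} into products of binary trees, and Hume~\cite{Hume} studies the compression of relatively hyperbolic groups in $\ell^p$. Our way of avoiding cusps one scale at a time is in the spirit of Schmidt games~\cite{McMullen} and of the obstacle-avoiding quasi-arcs of~\cite{MSplanes}.

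Condition \eqref{eq:square} is known to govern embeddings of nilpotent groups into infinite dimensional Hilbert space. Its sufficiency is due to Tessera~\cite{Tessera}. Its necessity is due to Ryoo~\cite[Corollary 8]{RyooNon}, following work on the Heisenberg group \cite{ANT,LN}. In bounded dimension, Tao~\cite{Tao} and Ryoo~\cite{RyooCarnot} embedded snowflakes of Carnot groups with optimal distortion by a Nash--Moser iteration. Like them we make each scale nearly orthogonal to the derivative of the coarser ones, but we impose orthogonality only at the points of a net. This device also appears in a recent note of Ryoo~\cite{RyooHilbert} on snowflakes of doubling subsets of Hilbert space.
\end{remark}

\subsection{Outline}
Section~\ref{sec:results} contains definitions and the statements of three embedding theorems: for boundaries (Theorem~\ref{thm:boundary}), for relatively hyperbolic graphs (Theorem~\ref{thm:graphs}), and for nilpotent groups (Theorem~\ref{thm:nilpotent}). In Section~\ref{sec:prelim} we collect facts about cusped spaces, and deduce Theorem~\ref{thm:graphs} and Corollary~\ref{cor:lattices} from Theorem~\ref{thm:boundary}. In Section~\ref{sec:distortion} we prove Theorem~\ref{thm:nilpotent} and then Theorem~\ref{thm:main}. Theorem~\ref{thm:boundary} is proved in Sections~\ref{sec:assouad} and~\ref{sec:cusps}.

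\subsection{Notation}
We use $\preceq$ and $\asymp$ for inequality and equality up to a multiplicative constant, and $\approx$ for equality up to an additive constant. A subscript indicates an extra parameter on which the constant may depend. Balls $B(x,r)$ are closed. A metric space is \emph{doubling} if every ball is covered by a bounded number of balls of half the radius.

\section{Statement of results}\label{sec:results}

We use relatively hyperbolic spaces in the sense of \cite[Definition 3.8]{MS}: a pair $(X,\cP)$ is relatively hyperbolic if the space $\Cusp(X,\cP)$, made by attaching a horoball to each $P\in\cP$, is Gromov hyperbolic. Only two kinds occur here. The first is a truncated space $T\subset\HH^m$ with its boundary horospheres, whose cusped space is $\HH^m$.

The second is a connected graph $X$ with a family $\cP$ of connected subgraphs. Let $d_P$ be the path metric of $P\in\cP$. The horoball $\cH(P)$ has a vertex $(x,k)$ for each vertex $x$ of $P$ and each integer $k\geq0$, with $(x,0)$ identified with $x$. Edges of length one join $(x,k)$ to $(x,k+1)$, and join $(x,k)$ to $(y,k)$ when $0<d_P(x,y)\leq e^k$. This is the horoball of \cite{GM} with $2$ replaced by $e$, and it is roughly isometric to that of \cite[Definition 3.1]{MS}. It is hyperbolic with a universal constant. When the subgraphs are uniformly undistorted in $X$, as they will be, these horoballs are uniformly admissible in the sense of \cite[Definition 3.4]{MS}.

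\subsection{Coarse maps}

\begin{definition}\label{def:omega}
Given a gauge $\omega$, a map $f:X\to X'$ is an \emph{$\omega$-embedding} if for some $C\geq1$ and all $x,y\in X$,
\[
\tfrac1C\,\omega\big(\tfrac1C d_X(x,y)\big)-C\leq d_{X'}(f(x),f(y))\leq C\,d_X(x,y)+C .
\]
\end{definition}

This property is preserved by composition with quasi-isometric embeddings on either side.

\begin{definition}
A truncated space $T\subset\HH^m$ is \emph{cobounded} if the deleted horoballs are pairwise at distance at least $1$, and every point of $\HH^m$ lies within a uniformly bounded distance of one of them.
\end{definition}

A non-uniform lattice acts properly and cocompactly on a cobounded truncated space, and so is quasi-isometric to it.

\subsection{Quasisymmetric maps}
The boundary $Z=\bdry\Cusp(X,\cP)$ carries a visual metric $\rho\asymp e^{-\eps(\cdot|\cdot)_o}$, where $o\in X$. Each horoball has a limit point $a_P\in Z$ and a \emph{shadow} $B(a_P,r_P)$, where $r_P=e^{-\eps d(o,P)}$ and distance is measured in the cusped space. For truncated spaces we always take $\eps=1$.

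More generally, following \cite{MS}, a \emph{shadow decorated space} is a metric space $(Z,\rho)$, always compact in this paper, with distinct points $a_P$ and bounded radii $r_P>0$ indexed by a set $\cP$. It is \emph{$K$-separated} if
\[
\rho(a_P,a_Q)\geq K\sqrt{r_Pr_Q}\qquad\text{for all }P\neq Q .
\]
Boundaries of relatively hyperbolic spaces are $K$-separated for some $K>0$ \cite[Lemma 3.17]{MS}. We write
\[
\sigma_P(z)=\rho(z,a_P)^2/r_P .
\]
In a boundary, the ray from $o$ to a point $z$ of the shadow enters the horoball at scale about $r_P$ and leaves it at scale about $\sigma_P(z)$.

An embedding $h:Z\to Z'$ is \emph{quasisymmetric} if there is a homeomorphism $\theta$ of $[0,\infty)$ so that $\rho(x,y)\leq t\rho(x,z)$ implies $\rho'(h(x),h(y))\leq\theta(t)\rho'(h(x),h(z))$. The following is a case of \cite[Definition 2.6]{MS}.

\begin{definition}\label{def:shadow}
A quasisymmetric embedding $h:Z\to Z'$ of shadow decorated spaces is \emph{shadow-respecting with exponent $\kappa$} if there is a map $P\mapsto P'$ of index sets with $h(a_P)=a_{P'}$ so that, with uniform constants:
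\begin{enumerate}
\item[(S1)] $\rho'(a_{P'},h(b))\preceq r_{P'}$ if $\rho(a_P,b)\leq r_P$, and $\rho'(a_{P'},h(b))\succeq r_{P'}$ if $\rho(a_P,b)\geq r_P$;
\item[(S2)] $\rho'(a_Q,h(Z))\succeq r_Q$ for each index $Q$ of $Z'$ not of the form $P'$;
\item[(S3)] if $\sigma_P(b)\leq\rho(b,c)\leq\rho(a_P,b)\leq r_P$, then
\[
\rho'(h(b),h(c))/r_{P'}\asymp\big(\rho(b,c)/r_P\big)^\kappa .
\]
\end{enumerate}
\end{definition}

A relatively hyperbolic space is \emph{visually complete} if each point of its cusped space is uniformly close to all three sides of some geodesic triangle with vertices $o,a,b$, where $a\neq b$ are boundary points.

\begin{theorem}[{Mackay--Sisto \cite[Theorem 2.9]{MS}}]\label{thm:MS}
Let $(X,\cP)$ and $(X',\cP')$ be visually complete relatively hyperbolic spaces whose boundaries $Z,Z'$ have visual parameters $\eps,\eps'$. If there is a quasisymmetric embedding $Z\to Z'$ which is shadow-respecting with exponent $\eps'/\eps$, then there is a quasi-isometric embedding $X\to X'$.
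\end{theorem}

\subsection{Embedding theorems}
The next condition says that $\rho^\kappa$ is Euclidean on each shadow, down to the scale at which rays leave the horoball.

\begin{definition}\label{def:charts}
Let $\kappa,C\geq1$. A shadow decorated space has \emph{$(n,\kappa,C)$-charts} if for each $P$ there is a map $g_P:B(a_P,r_P)\to\R^n$ with $g_P(a_P)=0$ and
\begin{equation}\label{eq:chart}
\tfrac1C\rho(y,z)^\kappa-C\sigma^\kappa\leq|g_P(y)-g_P(z)|\leq C\rho(y,z)^\kappa+C\sigma^\kappa
\end{equation}
for all $y,z\in B(a_P,r_P)$, where $\sigma=\sqrt{\sigma_P(y)\sigma_P(z)}$.
\end{definition}

\begin{theorem}\label{thm:boundary}
Let $Z$ be a doubling shadow decorated space which is $K$-separated for some $K>0$ and has $(n,\kappa,C)$-charts. There exists $N$, depending only on $n,\kappa,C$ and the doubling constant, with the following property. For every $m>N$ and every cobounded truncated space $T\subset\HH^{m+1}$, there is a quasisymmetric embedding of $Z$ into $\bdry\HH^{m+1}$, decorated by the shadows of $T$, which is shadow-respecting with exponent $\kappa$.
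\end{theorem}

For spaces this has the following consequence, in which no group action is assumed.

\begin{theorem}\label{thm:graphs}
Let $X$ be a connected graph of degree at most $\Delta$, and $\cP$ a family of disjoint infinite connected subgraphs for which $\Cusp(X,\cP)$ is $\delta$-hyperbolic. Suppose that the vertex set of each $P\in\cP$ has a map $f_P$ to $\R^n$ with
\[
d_P(x,y)/L\leq|f_P(x)-f_P(y)|\leq L\,d_X(x,y).
\]
Then there exists $m_0=m_0(\Delta,\delta,n,L)$ so that $X$ quasi-isometrically embeds into every cobounded truncated space in $\HH^m$, for all $m\geq m_0$.
\end{theorem}

Finally, we state the result for the peripheral groups. Its new content is that $(3)$ implies $(1)$; see Remark~\ref{rmk:related}.

\begin{theorem}\label{thm:nilpotent}
Let $H$ be a finitely generated virtually nilpotent group which is not virtually abelian. There exists $n$ so that for every gauge $\omega$ the following are equivalent:
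\begin{enumerate}
\item $H$ has an $\omega$-embedding into $\R^n$;
\item $H$ has an $\omega$-embedding into a Hilbert space;
\item $\omega$ satisfies \eqref{eq:square}.
\end{enumerate}
\end{theorem}

\section{Preliminaries on horoballs and cusped spaces}\label{sec:prelim}

In this section we describe the shadows of the two kinds of relatively hyperbolic space, and recall what we need about transient sets.

\subsection{Horoballs in real hyperbolic space}\label{ssec:real}
Let $T\subset\HH^{m+1}=\R^m\times(0,\infty)$ be cobounded, and normalise so that one deleted horoball is $\R^m\times(1,\infty)$. The others are Euclidean balls of diameter $s_\xi\leq1$, tangent to $\R^m$ at points $\xi$ which we call \emph{cusps}. As they are disjoint,
\begin{equation}\label{eq:disjoint}
|\xi-\xi'|^2\geq s_\xi s_{\xi'}\qquad\text{for }\xi\neq\xi' .
\end{equation}
The signed distance from $(p,t)$ to the horosphere at $\xi$ is the logarithm of $(|p-\xi|^2+t^2)/(s_\xi t)$. So coboundedness gives $L_T\geq1$ such that for all $p\in\R^m$ and $0<t<1/L_T$ there is a cusp $\xi$ with
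\begin{equation}\label{eq:dirichlet}
|p-\xi|^2+t^2\leq L_T\,s_\xi\,t .
\end{equation}
With basepoint $(0,1)$, the visual metric and the radii of the shadows are
\begin{equation}\label{eq:chordal}
\rho'(p,q)=\frac{|p-q|}{\sqrt{(1+|p|^2)(1+|q|^2)}},\qquad r_\xi=\frac{s_\xi}{1+|\xi|^2},\qquad r_\infty=1 .
\end{equation}

\subsection{Charts on shadows}
Let $(X,\cP)$ be as in Theorem~\ref{thm:graphs}. Write $Y=\Cusp(X,\cP)$, with metric $d$. Give $Z=\bdry Y$ a visual metric whose parameter $\eps\leq1$ and constant depend only on $\delta$, and put $\kappa=1/\eps$. In this subsection and the next, constants depend only on $\Delta,\delta,n,L$.

Vertical rays in horoballs are geodesics of $Y$, and we have the usual estimate
\begin{equation}\label{eq:log}
d(x,x')\approx2\log(1+d_P(x,x'))\qquad\text{for }x,x'\in P .
\end{equation}
The upper bound is clear. For the lower bound, hyperbolicity implies that $(x,k)$ and $(x',k)$ are at bounded distance whenever $k\geq d(x,x')/2$. If $k$ exceeds $d(x,x')/2$ by a suitable constant, a geodesic between them stays in $\cH(P)$, and so $d_P(x,x')\preceq e^k$.

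\begin{lemma}\label{lem:charts}
The space $Z$ has $(n+1,\kappa,C)$-charts for some $C$.
\end{lemma}

\begin{proof}
Fix $P\in\cP$ and a vertex $v\in P$, and write $a=a_P$. The Busemann function $\beta(y)=\lim_{k\to\infty}\big(d(y,(v,k))-k\big)$ satisfies $\beta\approx0$ on $P$ and $\beta(o)\approx d(o,P)$. Consider the Gromov product $(y|z)_\beta=\frac12(\beta(y)+\beta(z)-d(y,z))$. It extends to $Z\setminus\{a\}$, it satisfies the hyperbolicity inequality up to a uniform error, and
\begin{equation}\label{eq:busemann}
(y|z)_\beta\approx(y|z)_o-(y|a)_o-(z|a)_o+\beta(o);
\end{equation}
see \cite[Chapter 3]{BuS}.

Let $z=o$ or $z\in Z\setminus\{a\}$. A geodesic from $z$ to $a$ must contain a vertex of $P$; choose one and call it $\pi z$. Along this geodesic $\beta$ decreases at unit speed up to bounded error, so $(z|\pi z)_\beta\approx0$. The hyperbolicity inequality for the chains $y,\pi y,\pi z,z$ and $\pi y,y,z,\pi z$ now gives
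\[
\min\{0,(y|z)_\beta\}\approx(\pi y|\pi z)_\beta\approx-\tfrac12d(\pi y,\pi z).
\]
Put $p(z)=(f_P(\pi z)-f_P(\pi o),1)\in\R^{n+1}$. By \eqref{eq:log} and \eqref{eq:busemann}, for $y,z\in B(a,r_P)\setminus\{a\}$ and $\sigma=\rho(y,a)\rho(z,a)/r_P$ we have
\[
1+|p(y)-p(z)|\asymp1+\big(\rho(y,z)/\sigma\big)^\kappa,\qquad|p(z)|\asymp\big(r_P/\rho(z,a)\big)^\kappa .
\]
Let $g_P(z)=r_P^\kappa\,p(z)/|p(z)|^2$ and $g_P(a)=0$. Then $|g_P(z)|\asymp\rho(z,a)^\kappa$ and
\[
|g_P(y)-g_P(z)|=r_P^\kappa\frac{|p(y)-p(z)|}{|p(y)|\,|p(z)|}\asymp\sigma^\kappa|p(y)-p(z)|,
\]
which gives \eqref{eq:chart}.
\end{proof}

\subsection{Doubling and visual completeness}
The following is a case of \cite[Theorem 9.2]{BS}. We recall the argument to show what the constant depends on.

\begin{lemma}\label{lem:doubling}
The space $Z$ is doubling.
\end{lemma}

\begin{proof}
For each $R\geq1$, every $R$-ball in $Y$ is covered by a bounded number of balls of radius $3$. If the centre has height at most $2R$, this is because the vertices of height at most $3R$ have bounded degree. If it has height $k>2R$, the ball lies over a $d_P$-ball of radius $\preceq_R e^k$. As $P$ is bi-Lipschitz to a subset of $\R^n$, this is covered by boundedly many sets of diameter at most $e^{k-R}$, and the claim follows.

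The rays from $o$ to the points of $B(z,r)$ all pass close to the point of $[o,z)$ at distance $\max\{0,\kappa\log(1/r)\}$ from $o$. A distance $R$ further on, each lies in one of boundedly many balls of radius $3$. For a suitable constant $R$, rays through the same such ball have endpoints within $r/2$ of each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}, assuming Theorem~\ref{thm:boundary}]
At every vertex of $X$ attach a $3$-regular tree by one of its vertices. The new graph contains $X$ isometrically and satisfies the same hypotheses, with controlled constants. We may therefore work with it instead.

It is visually complete. To see this, it suffices to show that every vertex $y$ of the cusped space is close to all sides of an ideal triangle: then at most one ideal vertex has large Gromov product with $o$ at $y$, and we use the other two. If $y$ is in a tree, take three ends of that tree. If $y=(v,k)\in\cH(P)$, choose $v'\in P$ with $d_P(v,v')=\lceil e^k\rceil$, and take $a_P$ and one end of each of the trees at $v$ and $v'$. Two sides pass through $(v,k)$ and $(v',k)$, which are within $2$ of $y$. The third passes through $v$ and $v'$, and hence near $y$, because $d(v,v')\approx2k$ by \eqref{eq:log}.

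By Lemmas~\ref{lem:charts} and~\ref{lem:doubling} we can apply Theorem~\ref{thm:boundary} with $\kappa=1/\eps$. Theorem~\ref{thm:MS} then gives the embedding.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}, assuming Theorem~\ref{thm:boundary}]
The boundary of a truncated space in $\HH^n$ is the unit sphere in $\R^n$. Whatever the shadows are, the maps $g_P(z)=z-a_P$ are $(n,1,1)$-charts. So $N$ in Theorem~\ref{thm:boundary} depends only on $n$, and we conclude by Theorem~\ref{thm:MS}.
\end{proof}

\subsection{Transient sets}
A point of a geodesic in a relatively hyperbolic space is \emph{transient} unless it lies far from both ends of a subsegment whose endpoints are near a common peripheral set; constants are fixed as in \cite[Lemma 3.32]{MS}. Let $\pi_P$ denote closest point projection to $P$. We need only the following facts, which are \cite[Lemmas 4.11 and 3.32(3)]{MS} and \cite[Proposition 4.8]{MS}.

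\begin{lemma}\label{lem:transient}
Let $(X,\cP)$ and $(X',\cP')$ be relatively hyperbolic spaces.
\begin{enumerate}
\item For each geodesic triangle in $X$, either some point is uniformly close to transient points of all three sides, or there is $P\in\cP$ so that, for each side $[x,y]$, both $\pi_P(x)$ and $\pi_P(y)$ are uniformly close to transient points of $[x,y]$.
\item Suppose $f:X\to X'$ is subexponentially distorted and coarsely respects peripherals. Then $f$ sends the transient points of any geodesic $[x,y]$ uniformly close to $[f(x),f(y)]$.
\end{enumerate}
\end{lemma}

Here $f$ \emph{coarsely respects peripherals} if each $f(P)$ lies uniformly close to an element of $\cP'$, and, for each $R$, the preimage of the $R$-neighbourhood of each element of $\cP'$ is uniformly bounded or lies uniformly close to an element of $\cP$.

\section{Optimal distortion of nilpotent and relatively hyperbolic groups}\label{sec:distortion}

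In this section we prove Theorem~\ref{thm:nilpotent}, and combine it with Theorem~\ref{thm:graphs} to prove Theorem~\ref{thm:main}. As $\omega$ is monotone, \eqref{eq:square} holds if and only if the sequence $2^{-k}\omega(2^k)$, $k\geq0$, is in $\ell^2$.

\subsection{Embedding nilpotent groups}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}, $(3)\Rightarrow(1)$]
For $k\geq0$ let
\[
\alpha_k=\sum_{j\geq0}2^{-|j-k|/2}\,2^{-j}\omega(2^j).
\]
Then $\sum\alpha_k^2<\infty$, $\alpha_k2^k\geq\omega(2^k)$, and $\alpha_l\leq2^{|l-k|/2}\alpha_k$ for all $k,l$. The implicit constants below depend only on $H$.

By Mal'cev's theorem, $H$ is quasi-isometric to a simply connected nilpotent Lie group $\mathsf N$. Choose a basis $X_1,\dots,X_q$ of left-invariant vector fields adapted to the lower central series, with weights $\nu_i\geq1$, and let $d$ be the Riemannian distance for which it is orthonormal. In exponential coordinates $1+d(1,x)\asymp1+\max_i|x_i|^{1/\nu_i}$ by \cite{Guivarch}. In particular, balls of radius $r\geq1/2$ have volume $\asymp r^{\sum\nu_i}$.

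By the Baker--Campbell--Hausdorff formula, $X_j=\sum_ip_{ji}\partial_i$, where $p_{ji}$ is a polynomial of weighted degree at most $\nu_i-1$. Let $\psi:\R^q\to[0,1]$ be smooth, compactly supported and equal to $1$ on a large cube. For $k\geq0$ put $\psi_k(x)=\psi(2^{-k\nu_1}x_1,\dots,2^{-k\nu_q}x_q)$. Then for some $C_0\geq2$ we have $\psi_k=1$ on $B(1,2^k)$, $\psi_k=0$ outside $B(1,(C_0-1)2^k)$, and
\[
|X_j\psi_k|\preceq2^{-k},\qquad|X_iX_j\psi_k|\preceq4^{-k}.
\]
Let $V_k$ be a maximal $2^k$-separated subset of $\mathsf N$. By the volume estimate we can colour it, using a number of colours independent of $k$, so that points of the same colour are more than $20C_02^k$ apart.

Fix an integer $M$, to be chosen below, and a large integer $k_{\max}$. For each colour and each residue class modulo $M$ we define a map
\[
F=\sum_kF_k:\mathsf N\to\R^{q+1},\qquad F_k(x)=\alpha_k2^k\sum_v\psi_k(v^{-1}x)\,e_{k,v}.
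\]
Here $k\in[0,k_{\max}]$ runs over the residue class, and $v$ runs over the points of $V_k$ of the given colour. Write $F_{>k}=\sum_{l>k}F_l$. Working downwards in $k$, we choose $e_{k,v}$ to be a unit vector orthogonal to the $q$ vectors $X_jF_{>k}(v)$.

The second derivatives of $F_{>k}$ are $\preceq\sum_{l\geq k+M}\alpha_l2^{-l}\preceq2^{-M/2}\alpha_k2^{-k}$. Integrating along geodesics from $v$ gives
\begin{equation}\label{eq:orth}
|\langle X_jF_{>k}(x),e_{k,v}\rangle|\preceq2^{-M/2}\alpha_k\qquad\text{for }x\in B(v,3C_02^k).
\end{equation}
At each point, $X_jF_k$ is zero or is a multiple of one vector $e_{k,v}$ to which \eqref{eq:orth} applies, and it has length $\preceq\alpha_k$. Hence
\[
|X_jF|^2=\sum_k\big(|X_jF_k|^2+2\langle X_jF_{>k},X_jF_k\rangle\big)\preceq\sum_k\alpha_k^2 .
\]
So $F$ is Lipschitz, with a constant independent of $k_{\max}$.

Now suppose $C_02^k<d(x,y)\leq C_02^{k+1}$ with $0\leq k\leq k_{\max}$. Take $v\in V_k$ within $2^k$ of $x$, and consider the map $F$ for the colour of $v$ and the class of $k$. Then $F_k(x)-F_k(y)=\alpha_k2^ke_{k,v}$. The larger scales contribute $\preceq2^{-M/2}\alpha_k2^k$ to $\langle F(x)-F(y),e_{k,v}\rangle$, by \eqref{eq:orth}. The smaller scales contribute at most $2\sum_{l\leq k-M}\alpha_l2^l\preceq2^{-M/2}\alpha_k2^k$. So if $M$ is large enough, depending only on $H$,
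\[
|F(x)-F(y)|\geq\tfrac12\alpha_k2^k\geq\tfrac12\,\omega\big(d(x,y)/2C_0\big).
\]
Take the product of the maps $F$ over all colours and classes; its dimension depends only on $H$. Subtract its value at $1$ and let $k_{\max}\to\infty$. By the Arzel\`a--Ascoli theorem a subsequence converges, and the limit is an $\omega$-embedding.
\end{proof}

\subsection{The obstruction}
It is trivial that $(1)$ implies $(2)$. That $(2)$ implies $(3)$ is due to Ryoo~\cite[Corollary 8]{RyooNon}. For completeness we give a short proof, which passes to a cocycle as in \cite{ANT}.

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}, $(2)\Rightarrow(3)$]
We may assume that $H$ is torsion-free and nilpotent of class $s\geq2$, with finite symmetric generating set $S$. Take $z\neq1$ in the last non-trivial term of the lower central series. It is central, and its powers have word length $|z^l|\asymp l^{1/s}$.

Let $F$ be the $\omega$-embedding. Averaging $\|F(xg)-F(x)\|^2$ over $x$ with an invariant mean gives a conditionally negative definite function of $g$. It equals $\|b(g)\|^2$ for a cocycle $b$ of a unitary representation $\pi$, and $b$ is again an $\omega$-embedding.

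Let $E$ be the spectral measure of $\pi(z)$, in the angle $\lambda\in(-\pi,\pi]$. It commutes with $\pi(H)$. Since $E(\{0\})b(z^l)=lE(\{0\})b(z)$ has norm $\preceq l^{1/s}$, it vanishes. For $j\geq0$ let
\[
b_j=E\big(\{2^{-s(j+1)}\pi<|\lambda|\leq2^{-sj}\pi\}\big)b,\qquad\beta_j^2=\sum_{g\in S}\|b_j(g)\|^2 .
\]
Each $b_j$ is a cocycle, so $\|b_j(g)\|\leq\beta_j|g|$, and $\sum\beta_j^2<\infty$.

The vector $b_j(z^l)$ is obtained from $b_j(z)$ by the spectral multiplier $1+e^{i\lambda}+\dots+e^{i(l-1)\lambda}$. On the set defining $b_j$ its modulus is $\preceq\min\{l,2^{sj}\}$, and is $\asymp2^{sj}$ when $l=2^{sj}$. Writing $z_k=z^{2^{sk}}$, we obtain
\[
2^{-k}\|b_j(z_k)\|\preceq2^{-k}\min\{2^{s(k-j)},1\}\,\|b_j(z_j)\|\preceq2^{-|j-k|}\beta_j ,
\]
as $s\geq2$. Squaring and summing over $j$ and $k$ shows that the sequence $2^{-k}\|b(z_k)\|$ is in $\ell^2$. Since $|z_k|\asymp2^k$, this implies \eqref{eq:square}.
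\end{proof}

\subsection{Making the peripheral sets Euclidean}

\begin{proposition}\label{prop:extend}
Let $G$ be hyperbolic relative to virtually nilpotent subgroups $H_1,\dots,H_l$, and let $n_0\geq1$. There exists $m_0=m_0(G,\{H_i\},n_0)$ so that the following holds for every gauge $\omega$. If each $H_i$ has an $\omega$-embedding into $\R^{n_0}$, then $G$ has an $\omega$-embedding into every cobounded truncated space in $\HH^m$, for all $m\geq m_0$.
\end{proposition}

We may discard the finite $H_i$. Let $X$ be the Cayley graph of $G$ for a finite generating set containing generators of each $H_i$, and let $\cP$ be the family of left cosets of the $H_i$. Recall that the $H_i$ are undistorted, that the projections $\pi_P:G\to P$ are uniformly Lipschitz, and that $\diam\pi_P(Q)$ is uniformly bounded for $Q\neq P$ \cite{DS,Sisto}.

\begin{construction}
Take two $1$-Lipschitz maps from each $H_i$ to Euclidean spaces. The first is an $\omega$-embedding into $\R^{n_0}$. The second is an embedding for the gauge $\min\{t,\sqrt t\}$, chosen independently of $\omega$; it exists by Theorem~\ref{thm:nilpotent}, or trivially if $H_i$ is virtually abelian. Round their coordinates to integers, and transport them to each coset $P$ by a left translation. Padding with zeros and adding the last coordinate $d_X(1,\cdot)$, we get maps $f_P:P\to\Z^n$.

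Form a graph $X'$ from $X$ by adding, for each $P$, a copy $E_P$ of the standard Cayley graph of $\Z^n$ and an edge from each $x\in P$ to $f_P(x)\in E_P$.
\end{construction}

\begin{lemma}\label{lem:enlarge}
The pair $(X',\{E_P\})$ satisfies the hypotheses of Theorem~\ref{thm:graphs}, with constants independent of $\omega$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\omega$. The maps $f_P$ are Lipschitz and their fibres have bounded size, so $X'$ has bounded degree. Define a retraction of the vertex set of $X'$ onto $E_P$ by using $f_P\pi_P$ on $G$, and by sending $E_Q$ to one point of $f_P\pi_P(Q)$ for $Q\neq P$. It is Lipschitz, so the inclusion $\Z^n\to\R^n$ is a map on $E_P$ of the kind required.

It remains to show that $Y'=\Cusp(X',\{E_P\})$ is hyperbolic. By \cite[Theorem III.H.2.9]{BH}, it suffices to fill each edge loop $c$ with $\preceq|c|$ loops of bounded length. We compare with the coned-off graph, as is done for the usual cusped space in \cite{GM}.

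Collapsing each horoball $\cH(E_P)$ to a vertex $v_P$ turns $Y'$ into the coned-off Cayley graph $\hat X$, and turns $c$ into a loop $\hat c$. The graph $\hat X$ is hyperbolic and fine \cite{Bowditch,Hruska}. By hyperbolicity, $\hat c$ bounds a van Kampen diagram with $\preceq|c|$ faces, each mapping to a circuit of bounded length. By fineness and cocompactness, if such a circuit contains consecutive vertices $x,v_P,y$, then $d_X(x,y)$ is bounded. Hence so is the distance from $f_P(x)$ to $f_P(y)$ in $E_P$.

Replace each vertex of the diagram labelled $v_P$ by a small disc. The boundary of this disc has one arc for each corner at the vertex. Label an arc in an inner face by a path of bounded length in $E_P$, as just found. Label an arc in the outer region by the corresponding subpath of $c$ in $\cH(E_P)$. The result is a diagram for $c$ in $Y'$. The old faces still have bounded perimeter. The new discs map to loops in horoballs, of total length $\preceq|c|$. Since horoballs are uniformly hyperbolic, these can be filled with $\preceq|c|$ loops of bounded length.
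\end{proof}

\begin{lemma}\label{lem:inclusion}
The inclusion $X\to X'$ is an $\omega$-embedding.
\end{lemma}

\begin{proof}
It is $1$-Lipschitz. A geodesic of $X'$ between $x,y\in G$ consists of edges of $X$ and excursions through the sets $E_P$. An excursion from $p\in P$ to $p'\in P$ has length at least $2+|f_P(p)-f_P(p')|\succeq\sqrt{d_X(p,p')}$. As the square root is subadditive, $d_{X'}(x,y)\succeq\sqrt{d_X(x,y)}$. Every path from $X$ to $E_P$ passes through $P$, so it also follows that the inclusion coarsely respects peripherals. Thus Lemma~\ref{lem:transient}(2) applies to it.

Apply Lemma~\ref{lem:transient}(1) to a triangle with vertices $1,x,y$. We obtain $x',y'\in G$ which are equal or lie in a common coset $P$, so that $x'$ is close to $[1,x]$, $y'$ is close to $[1,y]$, and both are close to transient points of $[x,y]$. By Lemma~\ref{lem:transient}(2), for some constant $C$,
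\[
d_{X'}(x,y)+C\geq\max\{d_{X'}(x,x'),\,d_{X'}(x',y'),\,d_{X'}(y',y)\}.
\]

The function $d_X(1,\cdot)$ extends to a $1$-Lipschitz function on $X'$, by using the last coordinate on each $E_P$. Therefore
\[
d_{X'}(x,x')\geq d_X(1,x)-d_X(1,x')\approx d_X(x,x'),
\]
and likewise for $y,y'$. If $x',y'\in P$, the retraction onto $E_P$ shows that $d_{X'}(x',y')\succeq|f_P(x')-f_P(y')|$, and the maps $f_P$ are $\omega$-embeddings with uniform constants. One of $d_X(x,x')$, $d_X(x',y')$, $d_X(y',y)$ is at least $d_X(x,y)/3$. As $\omega$ is non-decreasing and $\omega(t)\leq t$, the lower bound follows in each case.
\end{proof}

Proposition~\ref{prop:extend} follows from these two lemmas and Theorem~\ref{thm:graphs}.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
$(3)\Rightarrow(2)$. If $G$ is hyperbolic relative to virtually abelian subgroups, Proposition~\ref{prop:extend} with $\omega(t)=t$ gives quasi-isometric embeddings, and these are $\omega$-embeddings for every gauge. Otherwise, fix virtually nilpotent peripheral subgroups. By Theorem~\ref{thm:nilpotent} there is one $n_0$ so that they all have $\omega$-embeddings into $\R^{n_0}$ whenever \eqref{eq:square} holds, and Proposition~\ref{prop:extend} applies. In both cases $m_0$ is independent of $\omega$.

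$(2)\Rightarrow(1)$. Non-uniform lattices exist in every dimension $m\geq2$.

$(1)\Rightarrow(3)$. The embedding is subexponentially distorted. By \cite[Theorem 4.1]{MS} and \cite[Theorem 1.5]{Drutu}, combined as in \cite[Corollary 4.2]{MS} and its proof, $G$ is hyperbolic relative to virtually nilpotent subgroups $H_i$, each of which is mapped into a bounded neighbourhood of a boundary horosphere. These horospheres are Euclidean in the metric of the truncated space, and the $H_i$ are finitely generated and undistorted. So each $H_i$ has an $\omega$-embedding into a Euclidean space. If one of them is not virtually abelian, Theorem~\ref{thm:nilpotent} gives \eqref{eq:square}.
\end{proof}

\section{Embedding the boundary in Euclidean space}\label{sec:assouad}

We now begin the proof of Theorem~\ref{thm:boundary}. Dividing all the radii $r_P$ by a large constant improves the separation, and it preserves \eqref{eq:chart} with the same $n,\kappa,C$. So in this section we assume that $K\geq1210$.

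Implicit constants here depend only on $n,\kappa,C$ and the doubling constant, which we call the \emph{data}. It is essential that they do not depend on $K$, since $K$ will later be chosen in terms of the target.

\subsection{A weight on balls}
For $z\in Z$ and $t>0$ put
\[
I_P(z)=(\sigma_P(z),r_P),\qquad
\dep_P(z,t)=\min\Big\{\frac{t}{\sigma_P(z)},\frac{r_P}{t}\Big\}=\frac{t\,r_P}{\max\{\rho(z,a_P),t\}^2}.
\]
The open interval $I_P(z)$ is empty unless $\rho(z,a_P)<r_P$, and $t\in I_P(z)$ exactly when $\dep_P(z,t)>1$. One should think of $(z,t)$ as a point of the cusped space, at depth $\log\dep_P(z,t)$ in the horoball of $P$. We call $(z,t)$ \emph{$L$-thick} if $\dep_P(z,t)\leq L$ for all $P$.

\begin{lemma}\label{lem:sep}
Let $z\in Z$, and let $P\neq Q$ with $r_Q\leq r_P$. Then $I_P(z)$ and $I_Q(z)$ are disjoint. If $z\in B(a_P,2r_P)\cap B(a_Q,2r_Q)$, then $r_Q\leq r_P/4$.
\end{lemma}

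\begin{proof}
If $t$ lies in both intervals, then $\rho(a_P,a_Q)<\sqrt{tr_P}+\sqrt{tr_Q}<2\sqrt{r_Pr_Q}$, which is impossible. In the second statement, $K\sqrt{r_Pr_Q}\leq4r_P$.
\end{proof}

The size that we shall give to the ball $B(z,t)$ is
\[
W(z,t)=t^{1/4}\prod_P\min\Big\{1,\frac{\max\{t,\sigma_P(z)\}}{r_P}\Big\}^{\kappa-1/4}.
\]
By compactness and separation only finitely many $r_P$ exceed $t$, so the product is finite. As a function of $\log t$, $\log W(z,t)$ has slope $\kappa$ on the intervals $I_P(z)$ and slope $1/4$ elsewhere. In particular,
\begin{equation}\label{eq:slopes}
(t/t')^{1/4}\leq W(z,t)/W(z,t')\leq(t/t')^\kappa\qquad\text{for }t\geq t'>0 .
\end{equation}
Set $W(z,0)=0$ and
\[
D(y,z)=W(y,\rho(y,z)),\qquad w_P=W(a_P,r_P),\qquad\lambda_P=w_P/r_P^\kappa .
\]
Note that $w_P\leq r_P^{1/4}$, and that $W(a_P,t)=\lambda_Pt^\kappa$ for $t\leq r_P$.

\begin{lemma}\label{lem:weight}
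\begin{enumerate}
\item If $\rho(y,z)\leq t$, then $W(y,t)\asymp W(z,t)$. In particular, $D(y,z)\asymp D(z,y)$.
\item If $L\geq1$ and $\dep_P(z,t)\geq1/L$, then $W(z,t)\asymp_L\lambda_Pt^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\log\max\{t,\sigma_P(\cdot)\}$ is $2/\sqrt{tr_P}$-Lipschitz. So the logarithms of the $P$-factors for $y$ and for $z$ differ by at most $2\kappa\sqrt{t/r_P}$. Both factors equal $1$ unless $r_P>t$ and $z\in B(a_P,2r_P)$. By Lemma~\ref{lem:sep}, the sum of $\sqrt{t/r_P}$ over such $P$ is at most $2$.

(2) We have $\sigma_P(z)\leq Lt$ and $t\leq Lr_P$, so $\rho(z,a_P)\leq Lr_P$. By (1) and \eqref{eq:slopes}, $W(z,Lr_P)\asymp_Lw_P$. On $[t,Lr_P]$ the slope is $\kappa$, except possibly on $[t,Lt]\cup[r_P,Lr_P]$.
\end{proof}

The goal of this section is the following.

\begin{proposition}\label{prop:assouad}
There are $N$, depending only on the data, and a map $h_0:Z\to\R^N$ with $|h_0(y)-h_0(z)|\asymp D(y,z)$ for all $y,z\in Z$.
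\end{proposition}

\subsection{Bump functions which are constant on shadows}
A $\rho$-Lipschitz function need not be Lipschitz with respect to $D$, since $W$ decays quickly inside horoballs. The functions in the next lemma are even of order $D^2$.

\begin{lemma}\label{lem:bump}
For all $x\in Z$ and $t>0$ there is a function $\phi=\phi_{x,t}:Z\to[0,1]$, equal to $1$ on $B(x,t/4)$ and to $0$ outside $B(x,t)$, with the following property. If $(x,t)$ is $L$-thick, where $L\geq1$, then for all $y,z\in Z$,
\begin{equation}\label{eq:quadratic}
|\phi(y)-\phi(z)|\preceq_L\big(D(y,z)/W(x,t)\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $r'_P=\min\{r_P,t/32\}$. Say that $P$ has \emph{generation} $j\geq0$ if $121^{-j-1}<32r'_P/t\leq121^{-j}$. Since $K\geq1210$, the balls $B(a_P,4r'_P)$ of any one generation are disjoint. Let $\chi_P:Z\to[0,1]$ be $1/r'_P$-Lipschitz, equal to $1$ on $B(a_P,3r'_P)$ and to $0$ outside $B(a_P,4r'_P)$. Let $\phi_0:Z\to[0,1]$ be $4/t$-Lipschitz, equal to $1$ on $B(x,t/2)$ and to $0$ outside $B(x,3t/4)$. Define
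\[
\phi_{j+1}=\phi_j+\sum_{P\text{ of generation }j}\chi_P\cdot\big(\phi_j(a_P)-\phi_j\big).
\]
Each summand is $5\Lip(\phi_j)$-Lipschitz and their supports are disjoint, so $\Lip(\phi_{j+1})\leq11\Lip(\phi_j)$. Hence $\Lip(\phi_j)\preceq11^j/t$ and $\|\phi_{j+1}-\phi_j\|_\infty\preceq11^{-j}$. The $\phi_j$ therefore converge to a function $\phi$. Comparing $\phi$ with $\phi_j$, where $121^{-j}\asymp\min\{1,\rho(y,z)/t\}$, gives
\begin{equation}\label{eq:holder}
|\phi(y)-\phi(z)|\preceq\big(\rho(y,z)/t\big)^{1/2}.
\end{equation}

Observe that $\phi_{j+1}(y)$ either equals $\phi_j(y)$, or is a convex combination of $\phi_j(y)$ and $\phi_j(a_Q)$ for some $Q$ of generation $j$ with $\rho(y,a_Q)\leq4r'_Q$. So $\phi$ takes values in $[0,1]$, and a ball on which $\phi_j$ is constant loses at most $121^{-j}t/8$ of its radius at step $j$. It follows that $\phi=1$ on $B(x,t/4)$, and similarly that $\phi=0$ outside $B(x,t)$.

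Next we show that $\phi$ is constant on each $B(a_P,2r'_P)$. If $P$ has generation $j$, then $\phi_{j+1}$ is constant on $B(a_P,3r'_P)$. Suppose $Q$ has generation $i>j$ and $B(a_Q,4r'_Q)$ meets this ball. Then $K(r'_Pr'_Q)^{1/2}\leq7r'_P$, so $r'_Q\leq r'_P/121$. Also $r'_Q\leq121^{j+1-i}r'_P$. Thus the total loss of radius is at most $4r'_P\big(\frac1{121}+\frac1{120}\big)<r'_P$, as required.

To prove \eqref{eq:quadratic} we may assume that $\phi(y)\neq\phi(z)$ and, by symmetry, that $y\in B(x,t)$. Then $W(x,t)\asymp W(y,t)$. Put $\tau=\rho(y,z)$. If $\tau\geq t/(33^2L)$, the claim follows from \eqref{eq:slopes}, so assume not.

Suppose that $I_P(y)$ meets $(\tau,\infty)$. Then $\tau<r'_P$. As $y$ and $z$ are not both in $B(a_P,2r'_P)$, we have $r'_P<\rho(y,a_P)<r_P$. This forces $r'_P=t/32$, and so $\max\{\rho(x,a_P),t\}\leq33\rho(y,a_P)$. By thickness, $\sigma_P(y)\geq t/(33^2L)$.

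Therefore no $I_P(y)$ meets $(\tau,t/(33^2L))$. It follows that $D(y,z)\succeq_L(\tau/t)^{1/4}W(y,t)$, and \eqref{eq:holder} gives \eqref{eq:quadratic}.
\end{proof}

\subsection{Coordinates inside horoballs}
We first use these functions to smooth the charts.

\begin{lemma}\label{lem:smooth}
For each $P$ there is a map $\Psi_P:Z\to\R^n$, vanishing outside $B(a_P,\frac34r_P)$, with $|\Psi_P|\preceq w_P$ and such that for all $y\in B(a_P,r_P)$:
\begin{enumerate}
\item $|\Psi_P(y)-\lambda_Pg_P(y)|\preceq\lambda_P\sigma_P(y)^\kappa$;
\item if $0<\rho(y,z)\leq\sigma_P(y)/2$, then
\[
|\Psi_P(y)-\Psi_P(z)|\preceq\big(\rho(y,z)/\sigma_P(y)\big)^{1/4}D(y,z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_P$ and $U=B(a_P,r_P/2)\setminus\{a_P\}$. Let $V\subset U$ be maximal subject to $\rho(v,v')>\frac14\min\{\sigma(v),\sigma(v')\}$ for all $v\neq v'$, and put $\phi_v=\phi_{v,\sigma(v)}$. The pair $(v,\sigma(v))$ is $1$-thick: $\sigma(v)$ is an endpoint of the non-empty interval $I_P(v)$, so it lies in no $I_Q(v)$.

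If $\phi_v(y)\neq0$, then $\rho(y,v)\leq\sigma(v)\leq\rho(v,a_P)/2$. Thus $y\in B(a_P,\frac34r_P)$ and $\sigma(y)\asymp\sigma(v)$. By doubling, this happens for boundedly many $v$ for each $y$. By maximality, $\sum\phi_v\geq1$ on $U$. Define
\[
\psi_v=\frac{\phi_v}{\max\{1,\sum_{v'}\phi_{v'}\}},\qquad\Psi_P=\lambda_P\sum_{v\in V}\psi_v\,g_P(v).
\]
Since $|g_P|\preceq r_P^\kappa$, we have $|\Psi_P|\preceq w_P$.

(1) For $y\in U$ we have $\sum\psi_v(y)=1$, and \eqref{eq:chart} gives $|g_P(v)-g_P(y)|\preceq\sigma(y)^\kappa$ whenever $\psi_v(y)\neq0$. For $y=a_P$ both terms vanish. For the remaining $y$ we have $\sigma(y)\asymp r_P$, and both terms are $\preceq w_P$.

(2) Here $\sigma(z)\asymp\sigma(y)$. Consider the boundedly many $v$ for which $\phi_v(y)$ or $\phi_v(z)$ is non-zero. They have $\sigma(v)\asymp\sigma(y)$ and $\rho(v,y)\preceq\sigma(y)$. So $W(v,\sigma(v))\asymp w$, where $w=W(y,\sigma(y))\asymp\lambda_P\sigma(y)^\kappa$. By \eqref{eq:quadratic}, $|\psi_v(y)-\psi_v(z)|\preceq(D(y,z)/w)^2$.

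Let $g=g_P(y)$ if $y,z\in U$. Otherwise let $g=0$, and note that then $\sigma(y)\asymp r_P$. In both cases $|g_P(v)-g|\preceq\sigma(y)^\kappa$ for these $v$, and
\[
\Psi_P(y)-\Psi_P(z)=\lambda_P\sum_v\big(\psi_v(y)-\psi_v(z)\big)\big(g_P(v)-g\big).
\]
The norm of this vector is $\preceq D(y,z)^2/w$, and \eqref{eq:slopes} finishes the proof.
\end{proof}

All the maps $\Psi_P$ can share the same $n$ coordinates.

\begin{lemma}\label{lem:deep}
The map $\Psi=\sum_P\Psi_P$ satisfies $|\Psi(y)-\Psi(z)|\preceq D(y,z)$. There is $L_1\geq1$, depending only on the data, so that $|\Psi(y)-\Psi(z)|\succeq D(y,z)$ whenever $y\neq z$ and $(y,\rho(y,z))$ is not $L_1$-thick.
\end{lemma}

\begin{proof}
For $x\in Z$ let $\cP_x=\{P:x\in B(a_P,\frac34r_P)\}$. For $P\in\cP_x$ we have $\sigma_P(x)\leq\frac9{16}r_P$, and the intervals $I_P(x)$ are disjoint. So when $\cP_x$ is ordered by decreasing radius, both $r_P$ and $\sigma_P(x)$ decrease at least geometrically. In particular the sum defining $\Psi$ converges.

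Fix $y\neq z$, and put $\tau=\rho(y,z)$, $D=D(y,z)$ and $\Delta_P=|\Psi_P(y)-\Psi_P(z)|$. If $\Delta_P\neq0$, then $P\in\cP_x$ for some $x\in\{y,z\}$. There are three cases.

(i) If $r_P\leq4\tau$, then $\Delta_P\preceq w_P\asymp W(x,r_P)\preceq(r_P/\tau)^{1/4}D$.

(ii) If $\sigma_P(x)\geq2\tau$, then $\Delta_P\preceq(\tau/\sigma_P(x))^{1/4}D$ by Lemma~\ref{lem:smooth}(2).

(iii) Otherwise $2\tau\in I_P(x)$, which happens for at most one $P$ for each $x$. The other point $x'$ of $\{y,z\}$ lies in $B(a_P,r_P)$, and
\begin{equation}\label{eq:sigma}
\sigma_P(x')\leq2\sigma_P(x)+2\tau^2/r_P ,
\end{equation}
which is at most $5\tau$. So $\Delta_P\preceq\lambda_P\tau^\kappa\asymp D$, by Lemma~\ref{lem:smooth}(1), \eqref{eq:chart} and Lemma~\ref{lem:weight}(2).

Summing the geometric series gives the upper bound.

Now suppose $\dep_P(y,\tau)>L_1\geq8$. Then $r_P>L_1\tau$ and $y,z\in B(a_P,r_P)$. By \eqref{eq:sigma}, both $\sigma_P(y)$ and $\sigma_P(z)$ are at most $4\tau/L_1$. If $L_1$ is large, Lemma~\ref{lem:smooth}(1) and \eqref{eq:chart} give $\Delta_P\succeq\lambda_P\tau^\kappa\asymp D$, with constants independent of $L_1$.

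If $Q\in\cP_x\setminus\{P\}$ with $x\in\{y,z\}$, then $I_Q(x)$ is disjoint from $I_P(x)\supset(4\tau/L_1,L_1\tau)$. So $r_Q\leq4\tau/L_1$ or $\sigma_Q(x)\geq L_1\tau$. By (i) and (ii), $\sum_{Q\neq P}\Delta_Q\preceq L_1^{-1/4}D$. This is less than $\Delta_P/2$ when $L_1$ is large.
\end{proof}

\subsection{Coordinates outside horoballs}
For the remaining pairs of points we follow Assouad's construction~\cite{Assouad}, using our bump functions.

\begin{proof}[Proof of Proposition~\ref{prop:assouad}]
For each $k\in\Z$ with $2^k\leq\diam Z$, take a maximal $2^{k-2}$-separated subset of $Z$. Let $V_k$ consist of those of its points $v$ for which $(v,2^k)$ is $16L_1$-thick. Colour $V_k$ with a bounded number of colours, so that points of the same colour are more than $10\cdot2^k$ apart. Given an integer $M$, take orthonormal vectors indexed by pairs consisting of a colour and a residue class modulo $M$. Let $e_{k,v}$ be the vector for the colour of $v$ and the class of $k$, and define
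\[
\Phi=\sum_k\Phi_k,\qquad\Phi_k=\sum_{v\in V_k}W(v,2^k)\,\phi_{v,2^k}\,e_{k,v}.
\]

Fix $y\neq z$, and put $\tau=\rho(y,z)$ and $D=D(y,z)$. We claim that
\begin{equation}\label{eq:scale}
|\Phi_k(y)-\Phi_k(z)|\preceq\min\{2^k/\tau,\tau/2^k\}^{1/4}D .
\end{equation}
Boundedly many $v$ contribute, each within $2^k$ of $y$ or $z$. If $2^k\leq\tau$, each contributes at most $W(v,2^k)\preceq(2^k/\tau)^{1/4}D$. If $2^k>\tau$, then by \eqref{eq:quadratic} each contributes $\preceq D^2/W(y,2^k)\leq(\tau/2^k)^{1/4}D$. This proves \eqref{eq:scale}, and hence $|\Phi(y)-\Phi(z)|\preceq D$.

Suppose that $(y,\tau)$ is $L_1$-thick. Choose $k$ with $2^{k+1}\leq\tau<2^{k+2}$, and a point $v$ of the $k$th separated set with $\rho(y,v)\leq2^{k-2}$. For every $P$ we have $\max\{\rho(y,a_P),\tau\}\leq4\max\{\rho(v,a_P),2^k\}$, so $v\in V_k$. The function $\phi_{v,2^k}$ equals $1$ at $y$ and $0$ at $z$, and the other functions of the same scale and colour vanish at both points. So the $e_{k,v}$-coordinate of $\Phi_k(y)-\Phi_k(z)$ is $W(v,2^k)\asymp D$. By \eqref{eq:scale}, the other scales contribute $\preceq2^{-M/4}D$ to this coordinate. Thus $|\Phi(y)-\Phi(z)|\succeq D$ if $M$ is large enough in terms of the data.

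By Lemma~\ref{lem:deep}, we can take $h_0=(\Phi,\Psi)$.
\end{proof}

\section{Matching parabolic points with cusps}\label{sec:cusps}

In this section we finish the proof of Theorem~\ref{thm:boundary} by perturbing $h_0$. We identify $Z$ with $h_0(Z)\subset\R^N$, so that $|y-z|\asymp D(y,z)$. We continue to write $\rho$ for the original metric.

\subsection{Euclidean estimates}

\begin{lemma}\label{lem:euclid}
There is $C_1\geq1$, depending only on the data, so that:
\begin{enumerate}
\item $|a_P-a_Q|^2\geq C_1^{-1}K^{1/2}w_Pw_Q$ for all $P\neq Q$.
\item Suppose that $x\in Z$ and $s>0$ satisfy
\begin{equation}\label{eq:thick}
4(|x-a_P|+s)^2\geq s\,w_P\qquad\text{for all }P .
\end{equation}
Then there is $\phi:Z\to[0,1]$ with $\phi(x)=1$, with $\phi(y)=0$ when $|y-x|>s/10$, and with $|\phi(y)-\phi(z)|\leq C_1(|y-z|/s)^2$ for all $y,z\in Z$.
\end{enumerate}
\end{lemma}

We call a function as in (2) a \emph{bump of scale $s$ at $x$}.

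\begin{proof}
(1) Let $r_Q\leq r_P$ and $\tau=\rho(a_P,a_Q)$. Then $|a_P-a_Q|^2\asymp W(a_P,\tau)W(a_Q,\tau)$. If $\tau\geq r_P$, then by \eqref{eq:slopes} this product is at least $(\tau^2/r_Pr_Q)^{1/4}w_Pw_Q\geq K^{1/2}w_Pw_Q$.

If $\tau<r_P$, then $W(a_P,\tau)=w_P(\tau/r_P)^\kappa$. Put $\sigma=\sigma_P(a_Q)=\tau^2/r_P\geq K^2r_Q$. As $(\sigma,\tau)\subset I_P(a_Q)$,
\[
W(a_Q,\tau)=(r_P/\tau)^\kappa\,W(a_Q,\sigma)\geq(r_P/\tau)^\kappa K^{1/2}w_Q ,
\]
and the same bound follows.

(2) Choose $t$ so that $W(x,t)$ is a small constant multiple of $s$, small enough that $\rho(x,y)\leq t$ implies $|x-y|\leq s/10$. By Lemma~\ref{lem:bump}, it suffices to show that $(x,t)$ is $L$-thick for some $L\preceq1$.

Suppose $\dep_P(x,t)=L>1$, and let $\mu=\max\{\rho(x,a_P),t\}$. Then $\mu<r_P$ and $\mu^2=tr_P/L$. By Lemma~\ref{lem:weight} we have $s\asymp\lambda_Pt^\kappa$ and $|x-a_P|+s\preceq W(x,\mu)\asymp\lambda_P\mu^\kappa$. Hence $(|x-a_P|+s)^2\preceq L^{-\kappa}s\,w_P$, and \eqref{eq:thick} gives $L\preceq1$.
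\end{proof}

\subsection{Perturbing the embedding}
Let $m>N$, and let $T\subset\HH^{m+1}$ be cobounded. We use the notation of Subsection~\ref{ssec:real}, and from now on write $L=L_T$. Regard $Z$ as a subset of $\R^{m-1}\times\{0\}\subset\R^m$, and let $e$ be the last coordinate vector. Put
\[
\eta=\frac1{640(1+C_1)},\qquad A=\frac{100L^2}{\eta^2},
\]
and define scales by
\[
t_0=2,\qquad t_k=t_{k-1}/A\ \text{ for $k$ odd},\qquad t_k=t_{k-1}/A^2\ \text{ for $k$ even}.
\]
The ratios alternate in order to ensure that
\begin{equation}\label{eq:schedule}
t_{j-1}t_k\leq t_j^2/A\qquad\text{whenever $1\leq j<k$ and $k$ is even}.
\end{equation}
For $j=k-1$ this is an equality. For $j\leq k-2$ it holds because $t_{j-1}\leq A^2t_j$ and $t_k\leq t_j/A^3$.

\begin{proposition}\label{prop:match}
Suppose that
\begin{equation}\label{eq:wellsep}
w_P\leq t_2\ \text{ for all }P,\qquad|a_P-a_Q|^2\geq2L^2A^{10}w_Pw_Q\ \text{ for all }P\neq Q .
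\end{equation}
Then there is a map $h:Z\to\R^m$, differing from the inclusion by a $\frac1{20}$-Lipschitz map, so that:
\begin{enumerate}
\item each $h(a_P)$ is a cusp $\xi_P$, with $w_P\leq s_{\xi_P}\leq A^5w_P$;
\item every other cusp $\xi$ satisfies $\dist(\xi,h(Z))\geq\eta s_\xi/(2A^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{move of scale $s$} adds to the current map a finite sum $u=\sum\phi_ip_i$, where the $\phi_i$ are bumps of scale $s$ with disjoint supports, and the vectors $p_i\in\R^m$ have length at most $4\eta s$. Such a sum satisfies
\[
|u(y)-u(z)|\leq8\eta\min\{s,\,C_1|y-z|^2/s\}.
\]
We start from the inclusion and make at most two moves of each scale $t_k$. Summing geometric series, we see that at all times the current map $h$ differs from the inclusion by a map with Lipschitz constant at most $32\eta(1+C_1)=\frac1{20}$. In particular, the last coordinate of $h$ is $\frac1{20}$-Lipschitz.

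Say that a cusp $\xi$ has \emph{level} $k\geq1$ if $t_k\leq s_\xi<t_{k-1}$. Let $k(P)\geq2$ be the largest even $k$ with $t_k\geq w_P$. Then
\begin{equation}\label{eq:level}
w_P\leq t_{k(P)}<A^3w_P,\qquad t_{k(P)-1}<A^5w_P .
\end{equation}
We proceed in stages $k=1,2,\dots$, arranging that after stage $k$:
\begin{enumerate}
\item[(a)] for each $P$ with $k(P)\leq k$, the point $h(a_P)$ is a cusp $\xi_P$ of level $k(P)$, and has not moved since stage $k(P)$; we call these cusps \emph{matched};
\item[(b)] each unmatched cusp of level $k$ is at distance at least $\eta t_k$ from $h(Z)$;
\item[(c)] no point has moved by more than $(L+1)t_{k-1}/A$ during stage $k$.
\end{enumerate}
By (c), the total displacement after stage $j$ is at most $2(L+1)t_j/A\leq\eta t_j/2$. So from stage $j$ onwards,
\begin{equation}\label{eq:margin}
\dist(\xi,h(Z))\geq\eta t_j/2\qquad\text{for each unmatched cusp $\xi$ of level }j .
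\end{equation}
Given this, the limit map satisfies (1) by \eqref{eq:level}, and (2) by \eqref{eq:margin}. It remains to carry out stage $k$. It has two steps, the first of which is empty when $k$ is odd.

\medskip
\emph{Step 1: matching.}
Let $k(P)=k$ and $p=h(a_P)$. Applying \eqref{eq:dirichlet} with $t=Lt_k<1/L$, we find a cusp $\xi$ with
\begin{equation}\label{eq:near}
s_\xi\geq t_k,\qquad|p-\xi|^2\leq L^2s_\xi t_k .
\end{equation}
We claim that $\xi$ has level $k$. Suppose instead that it has level $j<k$. If it is unmatched, then \eqref{eq:margin}, \eqref{eq:near} and \eqref{eq:schedule} give $\eta^2t_j^2/4\leq L^2t_j^2/A$, contrary to the choice of $A$. If $\xi=\xi_Q$, then $Q\neq P$, and by \eqref{eq:near} and \eqref{eq:level},
\[
\tfrac12|a_P-a_Q|^2\leq|p-\xi_Q|^2\leq L^2A^8w_Pw_Q ,
\]
contrary to \eqref{eq:wellsep}. This proves the claim. Set $\xi_P=\xi$, and note that
\[
|\xi_P-p|\leq L\sqrt{t_{k-1}t_k}=Lt_{k-1}/A\leq4\eta t_{k-1}.
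\]

By \eqref{eq:wellsep} and \eqref{eq:level}, we have $|a_P-a_Q|^2\geq t_{k-1}w_Q$ for all $Q\neq P$, and $w_P\leq t_{k-1}$. So \eqref{eq:thick} holds, and there is a bump $\phi_P$ of scale $t_{k-1}$ at $a_P$. If $Q\neq P$ and $k(Q)\leq k$, then $w_P$ and $w_Q$ both exceed $t_{k-1}/A^5$, so $|a_P-a_Q|\geq t_{k-1}$. Thus the bumps $\phi_P$ have disjoint supports, and $\phi_P$ vanishes at all such $a_Q$. The move
\[
\sum_{k(P)=k}\phi_P\cdot\big(\xi_P-h(a_P)\big)
\]
achieves (a).

\medskip
\emph{Step 2: avoiding.}
For each unmatched cusp $\xi$ of level $k$ with $\dist(\xi,h(Z))<\eta t_k$, choose $z_\xi\in Z$ with $|h(z_\xi)-\xi|<\eta t_k$. We check \eqref{eq:thick} for $x=z_\xi$ and $s=t_k$. It is trivial if $w_P\leq t_k$. Otherwise $h(a_P)=\xi_P$ is already matched and $s_{\xi_P}\geq w_P$, so by \eqref{eq:disjoint},
\[
\sqrt{t_kw_P}\leq|\xi-\xi_P|\leq\eta t_k+\tfrac{21}{20}|z_\xi-a_P|\leq2\big(|z_\xi-a_P|+t_k\big).
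\]
So there is a bump $\phi_\xi$ of scale $t_k$ at $z_\xi$.

The map $h$ sends the support of $\phi_\xi$ to within $t_k/8$ of $\xi$, while by \eqref{eq:disjoint} the cusps of level at most $k$ are $t_k$-separated. Hence there are finitely many of these bumps, their supports are disjoint, and they vanish at every $a_P$ with $k(P)\leq k$. Make the move
\[
h'=h+4\eta t_k\sum_\xi\phi_\xi\,e .
\]
It preserves (a), and (c) holds because $4\eta t_k\leq t_{k-1}/A$.

Every point which moves ends up within $t_k/5$ of one of the chosen cusps, so (b) holds for the cusps that were not chosen. Let $\xi$ be a chosen cusp, and suppose that $|h'(z)-\xi|<\eta t_k$ for some $z\in Z$. The vector $h'(z_\xi)-\xi$ has length at most $5\eta t_k$ and last coordinate at least $3\eta t_k$. So $|z-z_\xi|\leq7\eta t_k$, while the last coordinates of $h'(z)$ and $h'(z_\xi)$ differ by at least $2\eta t_k$. This is impossible, as the last coordinate of $h'$ is $\frac1{20}$-Lipschitz. Thus $h'$ satisfies (b), and stage $k$ is complete.
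\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}}

\begin{proof}
Take $N$ from Proposition~\ref{prop:assouad}. Let $m>N$ and $T$ be given; these determine $L$ and $A$. Denote the given radii by $\bar r_P$, and apply the preceding constructions to the radii $r_P=\bar r_P/R$, for a large constant $R$. As $R\to\infty$, the separation constant tends to infinity and $\sup w_P\leq\sup r_P^{1/4}$ tends to zero, while $N$ and $C_1$ are unchanged. So by Lemma~\ref{lem:euclid}(1) we can fix $R$ for which \eqref{eq:wellsep} holds.

Let $h$ be given by Proposition~\ref{prop:match}. From now on constants may depend on $R$ and $T$. The set $h(Z)$ is bounded, so by \eqref{eq:chordal},
\[
\rho'(h(y),h(z))\asymp W(y,\rho(y,z)),\qquad r_{\xi_P}\asymp w_P .
\]
By \eqref{eq:slopes}, $h$ is a quasisymmetric embedding and satisfies (S1). Property (S2) follows from Proposition~\ref{prop:match}(2) and \eqref{eq:chordal}; for the horoball at $\infty$ it holds because $h(Z)$ is bounded.

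Finally, let $b\neq c$ be as in (S3), for the radius $\bar r_P$. Then $\dep_P(b,\rho(b,c))\geq1/R$, so Lemma~\ref{lem:weight}(2) gives
\[
\rho'(h(b),h(c))\asymp\lambda_P\,\rho(b,c)^\kappa\asymp r_{\xi_P}\big(\rho(b,c)/\bar r_P\big)^\kappa .\qedhere
\]
\end{proof}

\end{document}
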